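# Linear convergence of interior–proximal methods on all symmetric cones, without strict complementarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valkonen's interior–proximal primal–dual method was known to converge linearly on one second-order cone. On general symmetric cones only an $O(1/N)$ rate was known, under strict complementarity and primal and dual nondegeneracy. We show that a new step rule gives linear convergence on every symmetric cone under dual nondegeneracy alone. Our main result removes this last assumption for analytic or semialgebraic data: if the barrier parameter is decreased slowly, an explicit signed combination of the iterates converges linearly. The same construction computes a fixed point of any semialgebraic nonexpansive map at a linear rate. In particular, it gives a linearly convergent first-order method for every semidefinite program that has a KKT point.

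## 1. Introduction

### 1.1 Setting

Let $\mathcal J$ be a finite-dimensional Euclidean Jordan algebra with rank $r$, unit $e$, trace inner product, and cone of squares $\mathcal K$. Write $L_yd=y\circ d$. We use standard facts from [FK]. Assume that

$$\mathcal Y=\{y\in\mathcal K:Ay=b\}$$

is compact and contains a point $y^\circ\in\operatorname{int}\mathcal K$. Put $\bar\lambda=\max_{y\in\mathcal Y}\lambda_{\max}(y)$.

Let $G$ be proper, convex and lower semicontinuous on a Hilbert space $X$, and let $K:X\to\mathcal J$ be bounded and linear. We consider

$$\min_{x\in X}\ \max_{y\in\mathcal Y}\ G(x)+\langle Kx,y\rangle. \tag{P}$$

A point $\hat x$ solves (P) if and only if, for some $\hat y\in\mathcal Y$,

$$-K^*\hat y\in\partial G(\hat x),\qquad \langle K\hat x,\hat y-y\rangle\ge0\quad\text{for all }y\in\mathcal Y. \tag{1}$$

The second condition is equivalent to the existence of $\hat d\in\mathcal K$ with $\hat d+K\hat x\in\operatorname{ran}A^*$ and $\hat y\circ\hat d=0$. *Strict complementarity* means $\hat y+\hat d\in\operatorname{int}\mathcal K$. *Dual nondegeneracy* means $\ker A\cap\ker L_{\hat d}=\{0\}$. *Primal nondegeneracy* means $\operatorname{ran}A^*\cap\ker L_{\hat y}=\{0\}$.

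The interior–proximal method of [V] is

$$y^i=Y_{\mu_i}(Kx^i),\qquad x^{i+1}=\operatorname{prox}_{\tau_iG}(x^i-\tau_iK^*y^i), \tag{2}$$

where $Y_\mu(v)=\arg\max_{y\in\mathcal Y}\{\langle v,y\rangle+\mu\log\det y\}$.

### 1.2 Best previously known results

For strongly convex $G$ and bounded iterates, Valkonen [V, §§4.2–4.3] proves the following.

* On a general symmetric cone, $\|x^N-\hat x\|^2=O(1/N)$ under strict complementarity and both nondegeneracy conditions.
* On a single second-order cone, convergence is linear if $A=\langle a,\cdot\rangle$ with $a\in\operatorname{int}\mathcal K$, $a^{-1}\perp\operatorname{ran}K$, and $K\hat x\ne0$.

He asks whether the second-order cone is special. He also sees little hope of a linear rate for total variation (TV) denoising.

For other first-order methods, the state of the art is as follows.

* **Without regularity assumptions.** The accelerated primal–dual hybrid gradient method (PDHG) gives $\|x^N-\hat x\|^2=O(1/N^2)$ for strongly convex $G$ [CP]. For semialgebraic problems, Hölder error bounds give polynomial rates for averaged fixed-point iterations [BLT].
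* **Under strict complementarity.** Local linear convergence for semidefinite programs holds for ADMM (Kang, Jiang and Yang [KJY]) and for PDHG (Jiang [J]). Ding, Lu and Yang [DLY] extend this to symmetric cones and a class of composite problems. Ding and Yang [DY] obtain global linear convergence for a log-det variant of PDHG whenever a strictly complementary solution exists.
* **An obstruction.** Uniform local linear convergence of PDHG is equivalent to metric subregularity of the KKT map. There is a semidefinite program on which its primal error is $\Theta(N^{-1/2})$ [J].

### 1.3 New results

The first theorem answers Valkonen's question. Only the parameter rule in (2) changes.

**Theorem 1.** *Let $G$ be $\gamma$-strongly convex, $\gamma>0$. Run (2) from any $x^1$, with $\mu_1=1$ and $\tau_1=5/\gamma$. For $i\ge2$ set*

$$\mu_i=\frac{\mu_{i-1}}{1+\gamma\tau_{i-1}},\qquad g^i=\frac{x^{i-1}-x^i}{\tau_{i-1}}+K^*(y^i-y^{i-1}),\qquad
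\tau_i=\begin{cases}\tau_{i-1}&\text{if }\|g^i\|\le\mu_i^{1/4},\\ 5/(\gamma i)&\text{otherwise.}\end{cases}$$

*(a) With no further assumption, $\|x^N-\hat x\|^2=O(1/N)$.*

*(b) If dual nondegeneracy holds at some solution, then $\|x^N-\hat x\|\le C2^{-cN}$ for some $C,c>0$.*

Part (b) also covers Valkonen's second-order cone setting. There $\hat d\ne0$, so $\ker L_{\hat d}=\mathbb R\hat y$, which meets $\ker A$ trivially.

The main results use the following procedure. Let $T_\mu$, $0<\mu\le1$, be maps of a finite-dimensional Euclidean space $E$ into itself.

**A sweep** has parameters $\mu_0\in(0,1]$ and positive integers $Q\le P$, $\Lambda$, $m$. Put $H=\Lambda m$. Starting from $x^0$, compute

$$x^{i+1}=T_{\mu_i}(x^i),\qquad \mu_i=\mu_0(1+i/H)^{-Q/P},\qquad 0\le i<2H. \tag{3}$$

With $\sigma_\nu=(2+\nu/m)^{-1/P}$ for $0\le\nu\le m$, return

$$z=x^0+\sum_{\nu=0}^m\alpha_\nu\,(x^{H+\nu\Lambda}-x^0),\qquad
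\alpha_\nu=(1-\sigma_\nu^2)\prod_{k\ne\nu}\frac{\sigma_k(1-\sigma_k\sigma_\nu)}{\sigma_k-\sigma_\nu}. \tag{4}$$

**Algorithm E** chooses the sweep parameters automatically. It runs stages $n=1,2,\dots$. In stage $n$, for $1\le j\le n$, let $z_{n,j}$ be the result of the sweep from $x^0$ with

$$\mu_0=1/j,\qquad Q=j!,\qquad P=P_j:=j\cdot j!,\qquad \Lambda=2^j,\qquad m=4^{n-j}.$$

Put $\epsilon_{n,j}=2^{j+1}\,2^{-4^{n-j}/P_j}$. The stage outputs $z_{n,k}$, where $k\in\{1,\dots,n\}$ is the least index such that

$$\|z_{n,j}-z_{n,j+1}\|\le2\epsilon_{n,j+1}\quad\text{for all }k\le j<n. \tag{5}$$

Let $z^N$ be the latest output after $N$ evaluations of the maps $T_\mu$ (initially $x^0$). If the sweeps are run in the order $j=n,n-1,\dots$, the algorithm stores only $O(1)$ vectors.

For problem (P), fix $\beta>0$ with $\beta\bar\lambda^2\|K\|^2\le2$. Denote one step of (2) with $\tau=\beta\mu$ by

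$$S_\mu(x)=\operatorname{prox}_{\beta\mu G}\big(x-\beta\mu K^*Y_\mu(Kx)\big). \tag{6}$$

**Theorem 2 (main theorem).** *Let $\dim X<\infty$ and let $x^0$ be arbitrary. In each of the following cases, Algorithm E satisfies*

$$\|z^N-\hat x\|\le C2^{-cN}$$

*for some solution $\hat x$ of (P) and some $C,c>0$.*

*(a) $G$ is strongly convex and is real-analytic near the solution, and $T_\mu=S_\mu$.*

*(b) $G$ is semialgebraic, (P) has a solution, and $T_\mu=(1-\mu^2)S_\mu+\mu^2w$. Here $w$ is any point outside a certain proper algebraic subset of $X$.*

No strict complementarity, nondegeneracy or error bound is assumed. Part (a) covers TV denoising of every image, including images whose solution has flat regions. Part (b) also drops strong convexity and uniqueness. A Gaussian random $w$ is admissible with probability one.

**Theorem 3.** *Let $S:E\to E$ be semialgebraic and nonexpansive, with a fixed point. For every $w$ outside a proper algebraic subset of $E$ and every $x^0$, Algorithm E with $T_\mu=(1-\mu^2)S+\mu^2w$ satisfies*

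$$\|z^N-\operatorname{proj}_{\operatorname{Fix}S}(w)\|\le C2^{-cN}\qquad\text{for some }C,c>0.$$

For a linear program over a symmetric cone, the PDHG map with the usual strict step size condition is semialgebraic. It is nonexpansive in a suitable Euclidean norm, and its fixed points are the KKT points [HY; J, §3.3]. Theorem 3 therefore gives **linear convergence, counted in PDHG steps, for every semidefinite or second-order cone program with a KKT point**. This includes the sublinear example of [J]. To my knowledge, no such guarantee was known for a splitting method.

**Scope.** The constants $C,c$ depend on the instance and can be very large. I make no claim of practical speed. The weights in (4) grow exponentially in $m$, so a working precision proportional to $\log(1/\varepsilon)$ is used to reach accuracy $\varepsilon$; Theorem 5 quantifies this. Newton-based interior point methods and the ellipsoid method also converge linearly without strict complementarity, but they solve linear systems or store dense matrices. A sweep only forms a linear combination of first-order iterates, with weights depending on $(P,m)$ alone.

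### 1.4 Idea and credits

The path of fixed points of $T_\mu$ has a Puiseux expansion at $\mu=0$, which suggests extrapolation. This is the idea of the power series endgame of Morgan, Sommese and Wampler [MSW]. See Basu and Mohammad-Nezhad [BM] for such expansions of central paths, and Bach [B] for fixed-order Richardson extrapolation of smoothed problems.

Direct extrapolation uses about $\log(1/\varepsilon)$ points of the path. Each costs about $\log(1/\varepsilon)$ first-order steps, so this does not give a linear rate.

The new observation is that the path need not be computed. The iterates (3) lag behind it, but they are exponentially close to a different holomorphic curve. The schedule (3) forces that curve to have **exactly the same endpoint**. Each extrapolation node then costs only $\Lambda$ steps.

The curve is built by the shrinking-domain iteration of exponential averaging, due to Neishtadt [N]. The weights are the classical Blaschke weights of optimal recovery [O]. The test (5) is a form of Lepski's principle [L], and anchoring at $w$ is due to Halpern [H]. In Theorem 1, the step rule is in the spirit of Kesten [K], and the growth condition (9) is of the kind used by Dunn [D] for conditional gradient methods.

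## 2. The dual step and the proof of Theorem 1

Since $\nabla\log\det y=y^{-1}$, we have $y=Y_\mu(v)$ if and only if there is a $d$ with

$$y\in\operatorname{int}\mathcal K,\qquad Ay=b,\qquad d+v\in\operatorname{ran}A^*,\qquad y\circ d=\mu e. \tag{7}$$

In that case $d=\mu y^{-1}\in\operatorname{int}\mathcal K$, and for all $y'\in\mathcal Y$,

$$\langle v,y'-y\rangle=\langle d,y-y'\rangle=r\mu-\langle d,y'\rangle\le r\mu. \tag{8}$$

**Lemma 4.** *(a) If $G$ is $\gamma$-strongly convex with $\gamma\ge0$, then $S_\mu$ is $(1+\gamma\beta\mu)^{-1}$-Lipschitz.*

*(b) Under dual nondegeneracy there is $\kappa>0$ such that*

$$\langle K\hat x,\hat y-y\rangle\ge\kappa\|K^*(y-\hat y)\|^2\quad\text{for all }y\in\mathcal Y. \tag{9}$$

*Proof.* (a) The Hessian of $-\log\det$ at $y$ has eigenvalues of the form $1/(\lambda_i(y)\lambda_j(y))$. Hence, for $y=Y_\mu(Kx)$ and $y'=Y_\mu(Kx')$, (7) gives

$$\langle K(x-x'),y-y'\rangle=\mu\langle y'^{-1}-y^{-1},y-y'\rangle\ge\mu\bar\lambda^{-2}\|y-y'\|^2.$$

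Expanding the square and using $\beta\bar\lambda^2\|K\|^2\le2$ shows that $x\mapsto x-\beta\mu K^*Y_\mu(Kx)$ is nonexpansive. Finally, $\operatorname{prox}_{\tau G}$ is $(1+\gamma\tau)^{-1}$-Lipschitz.

(b) For $y\in\mathcal Y$ we have $\langle K\hat x,\hat y-y\rangle=\langle\hat d,y\rangle$. The operator $L_{\hat d}$ is positive semidefinite and $\bar\lambda y-y^2\in\mathcal K$. Therefore

$$\|L_{\hat d}(y-\hat y)\|^2=\|L_{\hat d}y\|^2\le\|L_{\hat d}\|\langle\hat d,y^2\rangle\le\bar\lambda\|L_{\hat d}\|\langle\hat d,y\rangle.$$

Since $y-\hat y\in\ker A$ and $L_{\hat d}$ is injective on $\ker A$, (9) follows. ∎

By (1), inequality (9) always holds with $\kappa=0$. For a step of (2), write $\rho_i=\|x^i-\hat x\|$ and $\Delta_i=\|K^*(y^i-\hat y)\|$. The $\Delta_i$ are bounded because $\mathcal Y$ is compact. Combining (8) and (9) gives

$$\langle x^i-\hat x,K^*(y^i-\hat y)\rangle\ge\kappa\Delta_i^2-r\mu_i. \tag{10}$$

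Since $\hat x=\operatorname{prox}_{\tau_iG}(\hat x-\tau_iK^*\hat y)$, it follows, also when $\gamma=0$, that

$$(1+\gamma\tau_i)^2\rho_{i+1}^2\le\rho_i^2+\tau_i(\tau_i-2\kappa)\Delta_i^2+2r\tau_i\mu_i. \tag{11}$$

**Proof of Theorem 1.** The sequence $\tau_i$ is nonincreasing and $5/i\le\gamma\tau_i\le5$. Hence

$$\mu_i\le\prod_{k<i}\frac{k}{k+5}\le120\,i^{-5},\qquad \mu_{i-1}\le6\mu_i. \tag{12}$$

Call $i\ge2$ a *success* if $\|g^i\|\le\mu_i^{1/4}$, and a *reset* otherwise.

By the previous proximal step, $p^i:=g^i-K^*y^i\in\partial G(x^i)$. Strong monotonicity and (10) give

$$\gamma\rho_i^2\le\langle p^i+K^*\hat y,x^i-\hat x\rangle\le\|g^i\|\rho_i+r\mu_i.$$

Also $x^i=\operatorname{prox}_{\tau_iG}(x^i+\tau_ip^i)$, so $\|x^{i+1}-x^i\|\le\tau_i\|g^i\|$. Thus there is a constant $C_1$ with

$$\rho_{i+1}\le C_1\mu_i^{1/4}\quad\text{at every success}. \tag{13}$$

(a) At successes, $(i+1)\rho_{i+1}^2$ is bounded by (12) and (13). At a reset, (11) with $\kappa=0$ gives $(1+5/i)^2\rho_{i+1}^2\le\rho_i^2+C_2/i^2$. Hence

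$$(i+1)\rho_{i+1}^2\le\frac{i\rho_i^2+C_2/i}{1+5/i}\le\max\{i\rho_i^2,\ C_2/5\}.$$

By induction, $i\rho_i^2$ is bounded.

(b) Take $\kappa>0$ from Lemma 4, and suppose there are infinitely many resets. Then $\tau_i\to0$, so eventually $\tau_i\le2\kappa$. For such $i$, (11) gives

$$\frac{\rho_{i+1}^2}{\mu_{i+1}}\le\frac{\rho_i^2/\mu_i+2r\tau_i}{1+\gamma\tau_i}\le\max\Big\{\frac{\rho_i^2}{\mu_i},\frac{2r}{\gamma}\Big\}.$$

Thus $\rho_i=O(\mu_i^{1/2})$. By (10), $\kappa\Delta_i^2\le\rho_i\Delta_i+r\mu_i$, so also $\Delta_i=O(\mu_i^{1/2})$. Using (12),

$$\|g^i\|\le\gamma i(\rho_{i-1}+\rho_i)+\Delta_{i-1}+\Delta_i=O(i\mu_i^{1/2})=o(\mu_i^{1/4}).$$

Every large $i$ is then a success, a contradiction. So there are finitely many resets, $\tau_i$ is eventually constant, and $\mu_i$ decays geometrically. Now apply (13). ∎

## 3. Analysis of a sweep

Let $E_{\mathbb C}$ be the complexification of $E$, with its Hermitian norm.

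**Definition.** A family $(T_\mu)_{0<\mu\le1}$ is *tame* if the following two conditions hold.

* **(T1)** For some $a\in(0,1]$, each $T_\mu$ is $(1-a\mu^2)$-Lipschitz. Consequently, for each $h\in E$ the equation $T_\mu(x)-x=h$ has a unique solution $x=Z(\mu,h)$.
* **(T2)** There are positive integers $q,\ell$ and a map $\Psi$, holomorphic near $(0,0)\in\mathbb C\times E_{\mathbb C}$, such that for all small $t>0$ and small $v\in E$,
$$\Psi(t,v)=Z(t^q,t^{q\ell}v). \tag{14}$$

The *limit* of the family is $x_*=\Psi(0,0)=\lim_{\mu\downarrow0}Z(\mu,0)$.

For a tame family, fix $\bar\mu\in(0,\frac12]$ small and $B\ge1$ large so that the following hold on

$$\Omega=\{(t,v):|t|^q<2\bar\mu,\ \|v\|<1/B\}.$$

The map $\Psi$ is holomorphic, it is $B$-Lipschitz in $v$, it satisfies $\|\Psi-x_*\|\le1$, and (14) holds at all real points with $t>0$.

**Theorem 5.** *Let $(T_\mu)$ be tame, and suppose that*

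$$q\mid Q,\qquad P\ge\ell Q,\qquad \mu_0\le\bar\mu,\qquad \Lambda\ge\max\Big\{\frac{1024B}{\mu_0^{\ell}},\frac{45}{a\mu_0^2}\Big\}. \tag{15}$$

*Then for every $x^0$ and every $m\ge1$, the sweep, which takes $2\Lambda m$ steps, returns $z$ with*

$$\|z-x_*\|\le\big(2\|x^0-x_*\|+2+\Lambda\big)\,2^{-m/P}.$$

*This remains true if each step of (3) is computed with an error of norm at most $2^{-7m}$.*

Conditions (15) do not involve $m$. Thus $O(\Lambda P\log(1/\varepsilon))$ steps give accuracy $\varepsilon$, while $\mu_i$ stays in the fixed interval $[\mu_0/3,\mu_0]$.

For the proof, put

$$\mu(s)=\mu_0s^Q,\qquad \psi(s)=s\,(1+s^P/H)^{-1/P},\qquad s_i=(1+i/H)^{-1/P},$$

using the principal branch. Then $\mu_i=\mu(s_i)$, $s_{i+1}=\psi(s_i)$, and $s_{H+\nu\Lambda}=\sigma_\nu$.

**Lemma 6 (an almost invariant curve through the limit).** *Under (15) there is a map $\xi$, holomorphic near the closed unit disc and $E$-valued on $(0,1]$, such that*

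$$\xi(0)=x_*,\qquad \|\xi-x_*\|\le1,\qquad \|T_{\mu(s)}(\xi(s))-\xi(\psi(s))\|\le2^{-7m}\quad(0<s\le1).$$

*Proof.* Write $\|f\|_R=\sup_{|s|<R}\|f(s)\|$. Set

$$\eta=\frac{16}{PH\mu_0^\ell},\qquad \delta=4B\eta,\qquad R_n=2^{1/P}-n\delta.$$

By (15), $(7m+1)\delta\le8m\delta\le1/(2P)<2^{1/P}-1$. Hence $R_n>1$ for all $n\le7m+1$.

*Step 1: a difference operator.* For $|s|<R_0$ we have $|s^P/H|\le1/2$. On $|u|\le1/2$, the derivative of $(1+u)^{-1/P}$ has modulus at most $4/P$. So

$$|\psi(s)-s|\le\frac{4|s|^{P+1}}{PH}.$$

Moreover, $\ell Q\le P$, and $|s|^k\le4$ for $0\le k\le P+1$. Therefore

$$|\psi(s)-s|\le\eta,\qquad |\mu(s)|^{-\ell}|\psi(s)-s|\le\eta\qquad(0<|s|<R_0). \tag{16}$$

Let $f$ be bounded and holomorphic on $|s|<R$, where $\delta<R\le R_0$. Define

$$(\mathcal Df)(s)=\mu(s)^{-\ell}\big(f(\psi(s))-f(s)\big),\qquad 0<|s|<R-\delta.$$

The bracket is $O(|s|^{P+1})$ at the origin, and $P+1>\ell Q$. So $\mathcal Df$ extends holomorphically to $0$, with

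$$(\mathcal Df)(0)=0. \tag{17}$$

For $|s|<R-\delta$, the segment from $s$ to $\psi(s)$ lies in the disc of radius $R-\delta/2$, because $\eta\le\delta/4$. On that disc, Cauchy's estimate gives $\|f'\|\le2\|f\|_R/\delta$. By (16),

$$\|\mathcal Df\|_{R-\delta}\le\frac{2\eta}{\delta}\|f\|_R=\frac{\|f\|_R}{2B}. \tag{18}$$

The operator $\mathcal D$ is linear and annihilates constants.

*Step 2: iteration.* Let $t(s)=\mu_0^{1/q}s^{Q/q}$. This is a polynomial because $q\mid Q$. It satisfies $t(s)^q=\mu(s)$, and $|t(s)|^q<2\bar\mu$ for $|s|<R_0$. Define

$$\xi_0\equiv x_*,\qquad \xi_{n+1}(s)=\Psi\big(t(s),(\mathcal D\xi_n)(s)\big)\quad(|s|<R_{n+1}),\qquad 0\le n<7m.$$

Suppose $\|\xi_n-x_*\|_{R_n}\le1$. Then (18), applied to $\xi_n-x_*$, shows that the argument of $\Psi$ lies in $\Omega$. So $\xi_{n+1}$ is well defined and holomorphic, and $\|\xi_{n+1}-x_*\|_{R_{n+1}}\le1$.

By induction, each $\xi_n$ is $E$-valued for positive $s$. By (17), $\xi_n(0)=\Psi(0,0)=x_*$. The Lipschitz bound on $\Psi$ and (18) give

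$$\|\xi_{n+1}-\xi_n\|_{R_{n+1}}\le\tfrac12\|\xi_n-\xi_{n-1}\|_{R_n}.$$

Since $\|\xi_1-\xi_0\|_{R_1}\le1$, we obtain $\|\xi_n-\xi_{n-1}\|_{R_n}\le2^{1-n}$.

*Step 3: the defect.* Take $n=7m$ and $\xi=\xi_n$. For $0<s\le1$, identity (14) and the definition of $\mathcal D$ give, respectively,

$$T_{\mu(s)}(\xi(s))-\xi(s)=\mu(s)^\ell(\mathcal D\xi_{n-1})(s),\qquad \xi(\psi(s))-\xi(s)=\mu(s)^\ell(\mathcal D\xi_n)(s).$$

We have $\mu(s)\le1$ and $R_{n+1}>1$. By (18), the difference of the right-hand sides has norm at most $2^{1-n}/(2B)\le2^{-7m}$. ∎

**Lemma 7 (the weights).** *We have $\sum_\nu|\alpha_\nu|\le2^{6m}$. For every $E_{\mathbb C}$-valued $f$ holomorphic near the closed unit disc,*

$$\Big\|f(0)-\sum_{\nu=0}^m\alpha_\nu f(\sigma_\nu)\Big\|\le2^{-m/P}\max_{|s|=1}\|f(s)\|.$$

*Proof.* Let $\omega(s)=\prod_\nu(\sigma_\nu-s)/(1-\sigma_\nu s)$. Then $|\omega|=1$ on the unit circle and $0<\omega(0)\le2^{-m/P}$. Differentiating at $\sigma_\nu$ shows that $\alpha_\nu=-\omega(0)/(\sigma_\nu\omega'(\sigma_\nu))$. By the residue theorem,

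$$\frac1{2\pi \mathrm i}\oint_{|s|=1}\frac{\omega(0)f(s)}{s\,\omega(s)}\,ds=f(0)-\sum_\nu\alpha_\nu f(\sigma_\nu).$$

This proves the second claim.

For the first claim, write $\sigma_\nu=\exp(-u_\nu/P)$ with $u_\nu=\log(2+\nu/m)\in[\log2,\log3]$. Then $1-\sigma_k\sigma_\nu\le(2\log3)/P$, and

$$\frac{|\sigma_k-\sigma_\nu|}{\sigma_k}=\Big|1-\exp\frac{u_k-u_\nu}{P}\Big|\ge\frac23\cdot\frac{|u_k-u_\nu|}{P}\ge\frac{2|k-\nu|}{9mP}.$$

Since $9\log3<10$, each factor in the product (4) has modulus at most $10m/|k-\nu|$. Using $m!\ge(m/3)^m$,

$$\sum_\nu|\alpha_\nu|\le\sum_\nu\frac{(10m)^m}{\nu!\,(m-\nu)!}=\frac{(20m)^m}{m!}\le60^m\le2^{6m}.\qquad∎$$

**Proof of Theorem 5.** Put $\rho=\|x^0-x_*\|+1$ and $\theta=a\mu_0^2/9$, so that $\theta\Lambda\ge5$. Since $\mu_i\ge\mu_0/3$, every map used in the sweep is $(1-\theta)$-Lipschitz.

Let $\varepsilon_i=\|x^i-\xi(s_i)\|$. By Lemma 6, and allowing for the evaluation errors,

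$$\varepsilon_0\le\rho,\qquad \varepsilon_{i+1}\le(1-\theta)\varepsilon_i+2\cdot2^{-7m}.$$

Since $\exp(-5)<2^{-7}$, for $H\le i\le2H$ we obtain

$$\varepsilon_i\le\rho\exp(-5m)+\frac{2\cdot2^{-7m}}{\theta}\le(\rho+\Lambda)2^{-7m}.$$

Let $f=\xi-x^0$, so that $\|f\|\le\rho$. Because $\xi(0)=x_*$,

$$z-x_*=\sum_\nu\alpha_\nu\big(x^{H+\nu\Lambda}-\xi(\sigma_\nu)\big)+\Big(\sum_\nu\alpha_\nu f(\sigma_\nu)-f(0)\Big).$$

By Lemma 7, the norm of this is at most $(\rho+\Lambda)2^{-m}+\rho2^{-m/P}$. ∎

**Corollary 8.** *For a tame family, Algorithm E satisfies $\|z^N-x_*\|\le C2^{-cN}$ for some $C,c>0$.*

*Proof.* There is $j_0$ such that for all $j\ge j_0$ the $j$th parameter choice satisfies (15) and $2^j\ge2\|x^0-x_*\|+2$. Indeed, $q\mid j!$ for $j\ge q$, and $2^j$ eventually exceeds any fixed polynomial in $j$. Theorem 5 then gives

$$\|z_{n,j}-x_*\|\le\epsilon_{n,j}\qquad(j_0\le j\le n).$$

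Let $n\ge j_0$. Since $\epsilon_{n,j}$ increases with $j$, the inequality in (5) holds for $j_0\le j<n$. So the selected index satisfies $k\le j_0$, and

$$\|z_{n,k}-x_*\|\le\epsilon_{n,j_0}+\sum_{j=k}^{j_0-1}2\epsilon_{n,j+1}\le2j_0\,\epsilon_{n,j_0}.$$

Stage $n$ costs at most $\sum_j2\cdot2^j4^{n-j}\le2\cdot4^n$ evaluations. If it is the last stage completed after $N$ evaluations, then $N\le\sum_{n'\le n+1}2\cdot4^{n'}<11\cdot4^n$. The claim follows with $c=(11\cdot4^{j_0}P_{j_0})^{-1}$, after enlarging $C$ to cover the stages before $j_0$. ∎

## 4. Tameness

It remains to verify (T1) and (T2). We need two tools.

The first is the analytic curve selection lemma [Ło]. It says that if $\Gamma\subset\mathbb R^p$ is semianalytic near a point of its closure, then there is a real-analytic arc that passes through that point at $t=0$ and lies in $\Gamma$ for small $t>0$. We use the following consequence.

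**Puiseux fact.** *Let $\mu\mapsto\zeta_\mu\in\mathbb R^p$, $0<\mu\le1$, have a cluster point $\zeta_0$ as $\mu\downarrow0$. Suppose its graph is semianalytic near $(0,\zeta_0)$. Then for some positive integer $q$, the map $t\mapsto\zeta_{t^q}$ extends holomorphically to $t=0$, with value $\zeta_0$.*

Indeed, the $\mu$-coordinate of an arc in the graph has the form $ct^q+O(t^{q+1})$ with $c>0$. An analytic change of parameter turns it into $t^q$.

The second tool is a standard rescaled implicit function theorem, of the type due to Tougeron. We include the proof.

**Lemma 9.** *Let $\Phi(t,\zeta,h)\in\mathbb C^p$ be holomorphic near $(0,\zeta_0,0)\in\mathbb C\times\mathbb C^p\times E_{\mathbb C}$. Let $\zeta(t)$ be holomorphic near $0$, with $\zeta(0)=\zeta_0$ and $\Phi(t,\zeta(t),0)\equiv0$. Assume that both maps are real at real arguments, and that $J(t)=D_\zeta\Phi(t,\zeta(t),0)$ is invertible for small $t>0$.*

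*Then for every sufficiently large integer $l$ there is a map $W$, holomorphic near $(0,0)$ and real at real arguments, with*

$$W(t,0)=\zeta(t),\qquad \Phi(t,W(t,v),t^lv)\equiv0.$$

*Proof.* The matrix $J^{-1}$ is meromorphic, so $M(t)=t^kJ(t)^{-1}$ is holomorphic near $0$ for some $k\ge1$. For $l\ge2k$, Taylor expansion gives

$$\Phi(t,\zeta(t)+t^ku,t^lv)=t^kJ(t)u+t^{2k}\Theta(t,u,v)=t^kJ(t)\big[u+M(t)\Theta(t,u,v)\big].$$

Here $\Theta$ is holomorphic near the origin and $\Theta=O(\|u\|^2+\|v\|)$. The bracket vanishes when $u=0$ and $v=0$, and its $u$-derivative there is the identity. The implicit function theorem gives a holomorphic zero $u=U(t,v)$, real at real arguments, with $U(t,0)=0$. Set $W=\zeta(t)+t^kU$. ∎

### 4.1 Proof of Theorem 2(a)

By Corollary 8, it suffices to show that $(S_\mu)$ is tame with limit $\hat x$. Lemma 4(a) gives (T1) with $a=\gamma\beta/(1+\gamma\beta)$.

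*The path is bounded.* Let $x_\mu$ be the fixed point of $S_\mu$. Put $y_\mu=Y_\mu(Kx_\mu)$, $d_\mu=\mu y_\mu^{-1}$, and $\zeta_\mu=(x_\mu,y_\mu,d_\mu)$.

We have $-K^*y_\mu\in\partial G(x_\mu)$. Strong monotonicity and (10) give $\gamma\|x_\mu-\hat x\|^2\le r\mu$, so $x_\mu\to\hat x$. By (8), $\langle d_\mu,y^\circ\rangle$ is bounded. Since $y^\circ\in\operatorname{int}\mathcal K$ and $d_\mu\in\mathcal K$, the $d_\mu$ are bounded. Hence $\zeta_\mu$ has a cluster point $\zeta_0$ as $\mu\downarrow0$, with first component $\hat x$.

*An analytic system.* Let $\pi$ be the orthogonal projection onto $\ker A$. For $\zeta=(x,y,d)$ define

$$\Phi_0(\mu,\zeta,h)=\begin{pmatrix}h+\nabla G(x+\beta\mu h)+K^*y\\ (I-\pi)(y-y^\circ)+\pi(d+Kx)\\ y\circ d-\mu e\end{pmatrix}.$$

This map is analytic near $(0,\zeta_0,0)$. At real points of that neighbourhood with $\mu>0$ and $y\in\operatorname{int}\mathcal K$, (6) and (7) show that

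$$\Phi_0=0\iff y=Y_\mu(Kx),\quad d=\mu y^{-1},\quad S_\mu(x)-x=\beta\mu h. \tag{19}$$

Taking $h=0$, we see that the graph of $\zeta_\mu$ is semianalytic near $(0,\zeta_0)$. By the Puiseux fact, $\zeta(t)=\zeta_{t^q}$ is holomorphic at $0$ for some $q$.

*The Jacobian is invertible for small $\mu>0$.* Let $(\dot x,\dot y,\dot d)$ lie in the kernel of $D_\zeta\Phi_0(\mu,\zeta_\mu,0)$. Then

$$\nabla^2G(x_\mu)\dot x=-K^*\dot y,\qquad \dot y\in\ker A,\qquad \dot d+K\dot x\perp\ker A,\qquad \dot d=-L_{y_\mu}^{-1}L_{d_\mu}\dot y.$$

It follows that

$$\gamma\|\dot x\|^2\le-\langle K\dot x,\dot y\rangle=\langle\dot d,\dot y\rangle=-\langle L_{y_\mu}^{-1}L_{d_\mu}\dot y,\dot y\rangle.$$

The operators $L_{y_\mu}$ and $L_{d_\mu}$ are positive definite. They commute because $d_\mu=\mu y_\mu^{-1}$. So $L_{y_\mu}^{-1}L_{d_\mu}$ is positive definite, and $\dot x$, $\dot y$, $\dot d$ all vanish.

*Conclusion.* Apply Lemma 9 to $\Phi(t,\zeta,h)=\Phi_0(t^q,\zeta,h)$, with $l=qk$ and $k$ large. To use (19), we must check that the $y$-component of $W(t,v)$ is interior for small $t>0$ and all $v$ in a fixed small real ball.

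It is interior at $v=0$. By connectedness, it suffices to show that it never lies on $\partial\mathcal K$. If $y\in\partial\mathcal K$, there is a nonzero idempotent $c$ with $y\circ c=0$. The equation $y\circ d=\mu e$ would then give

$$0<\mu\langle e,c\rangle=\langle y\circ d,c\rangle=\langle d,y\circ c\rangle=0,$$

which is impossible.

So (19) applies, and the $x$-component of $W(t,v/\beta)$ equals $Z(t^q,t^{q(k+1)}v)$. This is (T2) with $\ell=k+1$, and the limit is $\hat x$. ∎

### 4.2 Anchored semialgebraic families

**Proposition 10.** *Let $S_\mu:E\to E$, $0<\mu\le1$, be any nonexpansive maps such that $(\mu,x)\mapsto S_\mu(x)$ is semialgebraic. Let $x(\mu,w)$ be the fixed point of $T_\mu=(1-\mu^2)S_\mu+\mu^2w$. Suppose $x(\cdot,w)$ is bounded for each $w$. Then $(T_\mu)$ is tame for all $w$ outside a proper algebraic subset of $E$.*

*Proof.* Condition (T1) holds with $a=1$. The map $x(\mu,w)$ is semialgebraic and is $1$-Lipschitz in $w$. Moreover,

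$$Z(\mu,h)=x(\mu,w-\mu^{-2}h). \tag{20}$$

*The exceptional set.* Let $f$ be a coordinate of $x(\cdot,\cdot)$. Its graph is semialgebraic and has empty interior. So there is a nonzero real polynomial $\Pi_f(\mu,w,\zeta)$ with

$$\Pi_f(\mu,w,f(\mu,w))\equiv0.$$

We may take $\Pi_f$ squarefree. It has positive degree in $\zeta$, since otherwise it would vanish on an open set. Hence the resultant of $\Pi_f$ and $\partial_\zeta\Pi_f$ with respect to $\zeta$ is a nonzero polynomial in $(\mu,w)$.

Let $\mathcal R(\mu,w)$ be the product of these resultants over all coordinates $f$. Wherever $\mathcal R\ne0$, every root of each $\Pi_f(\mu,w,\cdot)$ is simple. The set

$$\mathcal W=\{w:\mathcal R(\cdot,w)\equiv0\}$$

is a proper algebraic subset of $E$.

*Holomorphic extension.* Fix $w\notin\mathcal W$. For every integer $k$ larger than the order of vanishing of $\mathcal R(\cdot,w)$ at $0$,

$$\mathcal R(\mu,w-\mu^kv)=\mathcal R(\mu,w)+O(\mu^k)\ne0\qquad(\mu>0\text{ small},\ \|v\|\le1). \tag{21}$$

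By boundedness and the Puiseux fact, $x(t^q,w)$ is holomorphic at $t=0$ for some $q$. For each coordinate $f$, apply Lemma 9 with

$$\Phi(t,\zeta,h)=\Pi_f(t^q,w-h,\zeta),\qquad \zeta(t)=f(t^q,w),\qquad l=qk,$$

using one large $k$ for all coordinates. The invertibility hypothesis follows from (21) at $v=0$. We obtain holomorphic functions $W_f$.

*Identification.* Fix a small $t>0$. On a real ball about $0$ whose radius is independent of $t$, the functions

$$v\mapsto W_f(t,v)\qquad\text{and}\qquad v\mapsto f(t^q,w-t^{qk}v)$$

are continuous roots of $\Pi_f(t^q,w-t^{qk}v,\cdot)$. They agree at $v=0$. The set where they agree is closed. It is also open, because by (21) the roots are simple and hence locally unique. So they agree on the whole ball.

By (20), condition (T2) holds with $\Psi=(W_f)_f$ and $\ell=k+2$. ∎

**Proof of Theorem 2(b).** The maps (6) are nonexpansive by Lemma 4(a). They are jointly semialgebraic in $(\mu,x)$ by (7) and the Tarski–Seidenberg theorem.

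Let $\bar x$ be any solution of (P). Inequality (11), with $\gamma=\kappa=0$ and $\tau=\beta\mu$, gives a constant $C_3$ such that

$$\|S_\mu(x)-\bar x\|^2\le\|x-\bar x\|^2+C_3\mu^2\quad\text{for all }x\text{ and }\mu.$$

For $x=x(\mu,w)$, convexity of the squared norm yields

$$\|x-\bar x\|^2\le(1-\mu^2)\big(\|x-\bar x\|^2+C_3\mu^2\big)+\mu^2\|w-\bar x\|^2.$$

Hence $\|x-\bar x\|^2\le C_3+\|w-\bar x\|^2$. Proposition 10 and Corollary 8 now give linear convergence to $x_*=\lim_{\mu\downarrow0}x(\mu,w)$.

It remains to show that $x_*$ solves (P). Put $x'=S_\mu(x)$ and $y=Y_\mu(Kx)$. The points $x'$ are bounded and $x-x'=\mu^2(w-x')$, so $x'\to x_*$. The proximal step gives

$$\beta^{-1}\mu(w-x')-K^*y\in\partial G(x').$$

Let $\mu\downarrow0$ along a sequence for which $y\to y_*\in\mathcal Y$. Closedness of the graph of $\partial G$, together with (8), shows that $(x_*,y_*)$ satisfies (1). ∎

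**Proof of Theorem 3.** Take $S_\mu=S$ and $x=x(\mu,w)$. Then

$$(1-\mu^2)(x-Sx)=\mu^2(w-x).$$

Since $I-S$ is monotone, $\langle w-x,x-u\rangle\ge0$ for every $u\in\operatorname{Fix}S$. In particular $\|x-u\|\le\|w-u\|$, so Proposition 10 and Corollary 8 apply.

Letting $\mu\downarrow0$ gives $x_*\in\operatorname{Fix}S$ and $\langle w-x_*,x_*-u\rangle\ge0$ for all $u\in\operatorname{Fix}S$. Thus $x_*=\operatorname{proj}_{\operatorname{Fix}S}(w)$. ∎

## 5. Signed weights are necessary

In Theorem 2, the combination (4) cannot be replaced by the last iterate or by any convex average, whatever the schedule of $\mu$.

**Proposition 11.** *Let $\mathcal K=\mathbb R_+^2$, $\mathcal Y=\{y\ge0:y_1+y_2=1\}$, $Kx=(0,-x)$ and $G(x)=x^2/2$, so that $\hat x=0$. Run (2) from $x^0>0$ with any $0<\mu_i\le1$ and $0<\tau_i\le\beta\mu_i$. Then there is $c>0$ such that every convex combination $\bar x$ of $x^0,\dots,x^N$ satisfies $|\bar x-\hat x|^2\ge c/(N+1)$.*

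*Proof.* For $x>0$ write $Y_\mu(Kx)=(1-u,u)$. Then $\mu/u=x+\mu/(1-u)$. Hence $0<u<1/2$ and $\mu<u(x+2\mu)$. The next iterate is $x^+=(x+\tau u)/(1+\tau)$, so all iterates lie in $(0,\max\{x^0,1/2\}]$.

If $x^+<x$, then $u<x$, and so $\mu<x^2+2\mu x$. This implies $\mu\le16x^2$: for $x\le1/4$ it gives $\mu<2x^2$, and for $x>1/4$ we use $\mu\le1$. In all cases, therefore,

$$x^+\ge\frac{x}{1+16\beta x^2}.$$

Since the iterates are bounded, $(x^{i+1})^{-2}\le(x^i)^{-2}+C$ for a constant $C$. Summing over $i$ proves the claim. ∎

This instance satisfies the hypotheses of Theorem 2(a). Its iterates have squared error at least of order $1/N$, yet the signed combinations formed by Algorithm E converge linearly.
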